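\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\setlist{itemsep=1pt,parsep=0pt,topsep=2pt,partopsep=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Gr}{\mathcal{G}^{(r)}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\tpl}[1]{\mathbf{#1}}
\newcommand{\step}[1]{\smallskip\noindent{\sl #1:}}

\title[Tight Hamilton cycles via the birthday paradox]{Tight Hamilton cycles in random hypergraphs via the birthday paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Allen, B\"ottcher, Kohayakawa and
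Person that, for $r\ge3$ and $p>n^{-1+\eps}$, a tight Hamilton cycle in the
random $r$-uniform hypergraph can be found in randomised polynomial time.
Paths are connected by growing two binary trees with independent uniform
labels, which meet by the birthday paradox. The proof uses only the union
bound and the inequalities of Markov and Chebyshev, and it works for all
$p\ge(\log n)^8/n$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

By results of P\'osa~\cite{Posa} and Korshunov~\cite{Kor}, Hamilton cycles
appear in the random graph $G(n,p)$ when $p$ has order $\log n/n$. At this
density they can also be found efficiently, as was shown by Angluin and
Valiant~\cite{AV} and by Bollob\'as, Fenner and Frieze~\cite{BFF}.

Let $\Gr(n,p)$ be the hypergraph on $[n]$ in which the $r$-sets are edges
independently with probability~$p$. A \emph{tight Hamilton cycle} is a cyclic
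ordering of $[n]$ in which any $r$ consecutive vertices form an edge. Dudek and
Frieze~\cite{DF} proved by the second moment method that, for $r\ge3$, such a
cycle exists asymptotically almost surely (a.a.s.) once $pn\to\infty$, and they
asked how to find one. Allen, B\"ottcher, Kohayakawa and
Person~\cite[Theorem~1]{ABKP} gave a randomised polynomial time algorithm for
$p>n^{-1+\eps}$. Nenadov and \v{S}kori\'c~\cite{NS} reached
$p\ge C(\log n)^8/n$ in quasipolynomial time, and Allen, Koch, Parczyk and
Person~\cite{AKPP} reached $p\ge C(\log n)^3/n$ with a deterministic polynomial
time algorithm.

The technical core of all three papers is a lemma which joins two given
$(r-1)$-tuples by a short path. In~\cite{ABKP,AKPP} a fan of paths is grown from
each tuple. The fans have to be steered around previously exposed $r$-sets by
means of families of dangerous sets, and are then joined using Janson's
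inequality. In~\cite{NS} the paths are found by exhaustive search in
logarithmically many rounds, and the analysis uses Janson's inequality and
bounds on rooted densities. Here we replace these arguments by the birthday
paradox. This gives a simple and self-contained proof of the main theorem
of~\cite{ABKP}, in the following slightly stronger form. All logarithms are to
base~$2$.

\begin{theorem}\label{thm:main}
Let $r\ge3$. There is a randomised polynomial time algorithm which, on input
$\Gr(n,p)$ with $(\log n)^8/n\le p\le1$, a.a.s.\ outputs a tight Hamilton cycle.
In particular, it does so if $\eps>0$ is fixed and $n^{-1+\eps}<p\le1$.
\end{theorem}

The probability is over both the input and the choices of the algorithm, which
needs to know neither $p$ nor~$\eps$. The result of~\cite{AKPP} is stronger
than Theorem~\ref{thm:main}, so our contribution is the proof.

Several ingredients are borrowed. The overall plan is the reservoir method
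of~\cite{ABKP}, which was found independently by K\"uhn and Osthus~\cite{KO} and
is related to the absorbing method of R\"odl, Ruci\'nski and
Szemer\'edi~\cite{RRS}. The greedy rule for covering leftover vertices is
from~\cite{AKPP}, though we analyse it differently. Our reservoir gadget is a
version for tuples of the directed absorber of Ferber, Nenadov, Noever, Peter
and \v{S}kori\'c~\cite{FNNPS}. As in~\cite{Mont,FNNPS,NS,AKPP}, it is assembled
from connecting paths. Answering each query with fresh randomness, and bounding
afterwards how much was spent on each $r$-set, is the online sprinkling of
Ferber and Vu~\cite{FV}. The idea of making each step go to a uniformly random
vertex goes back to~\cite{AV}. The new point is that these last two devices
reduce the connection lemma to a statement about independent uniform samples.

\smallskip

\paragraph{\bf Organisation.}
Section~\ref{sec:proof} explains how the algorithm accesses the hypergraph,
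states two lemmas and derives Theorem~\ref{thm:main}. The lemmas are proved in
Sections~\ref{sec:connect} and~\ref{sec:reserve}, and
Section~\ref{sec:conclude} contains two closing comments.

\section{Lemmas and proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Notation}
We fix $r\ge3$ and assume that $n$ is large. Implicit constants depend only
on~$r$. Put
\[
  s:=r-1\,,\qquad m:=\Big\lceil\frac{n}{\log^3n}\Big\rceil\,,\qquad
  q:=\frac{\log^6n}{n}\,,\qquad D:=\lceil2r^2\log n\rceil\,,
\]
and let $k$ be the least even integer with $2^k\ge n^{s/2}$. Then
$2^k<4n^{s/2}$ and $\log n\le k=O(\log n)$.

A \emph{tuple} is a sequence of $s$ distinct vertices, which we also treat as a
set. A \emph{tight path} is a sequence of at least $s$ distinct vertices in
which any $r$ consecutive ones form an edge. It runs from its \emph{start
tuple} to its \emph{end tuple}. For disjoint tuples we write
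$\tpl{x}\to\tpl{y}$, or $\tpl{y}\leftarrow\tpl{x}$, if the concatenation
$\tpl{x}\tpl{y}$ is a tight path. If one tight path ends with the start tuple of
another, and they are otherwise disjoint, then they glue to a tight path. In
particular, pairwise disjoint tuples with
$\tpl{x}_0\to\tpl{x}_1\to\dots\to\tpl{x}_j$ form a tight path.

\subsection{Outline of the proof}
We first build a tight path containing a \emph{reservoir} of $2m$ vertices, any
subset of which can be left out without changing the ends of the path. We then
extend the path greedily through all remaining vertices, borrowing a reservoir
vertex whenever we are stuck, and close the cycle inside the reservoir. Finally
the borrowed vertices are left out of the initial path.

While doing this we make no attempt to avoid $r$-sets seen earlier. We act as if
we had infinitely many independent copies of $\Gr(n,q)$, and use a new copy each
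time we return to an $r$-set. At the end we check that a.a.s.\ only the first
$D$ copies were used. These can be placed inside the input hypergraph.

\subsection{Probes and draws}\label{sec:probe}
Let $\cG_1,\cG_2,\dots$ be independent copies of $\Gr(n,q)$. We access them only
through the following two operations on an $s$-set~$S$.

To \emph{probe}~$S$, we inspect, for each vertex $v\notin S$, the $r$-set
$S\cup\{v\}$ in the first $\cG_i$ in which this $r$-set has not yet been
inspected. The \emph{answer} is the set $A$ of those $v$ for which we see an
edge. Given the history (that is, the outcomes of all earlier operations), $A$
contains each $v\notin S$ independently with probability~$q$.

To \emph{draw from $X$ at~$S$}, where $X$ is non-empty and disjoint from~$S$, we
probe $S$ and return a uniformly random vertex of $A\cap X$. If
$A\cap X=\emptyset$, we return a uniformly random vertex of $X$ instead, and call
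the draw \emph{forged}. By symmetry,
\begin{equation}\label{eq:uniform}
  \text{given the history, a vertex drawn from $X$ is uniform on $X$.}
\end{equation}

Let $\cF$ consist of all $r$-sets $S\cup\{v\}$ such that $v$ was in the answer to
a probe of~$S$ or was drawn at~$S$. Tight paths and arrows below refer to the
hypergraph~$\cF$.

\subsection{Lemmas}
The first lemma joins two tuples by a chain of arrows with prescribed
directions, and shows that the probes needed for this are thinly spread.

\begin{lemma}[Connection lemma]\label{lem:connect}
There is a polynomial time procedure whose input consists of two disjoint tuples
$\tpl{x}_0$ and $\tpl{x}_{2k+1}$, called \emph{roots}, a set $X$ of at least $m$
other vertices, and a direction $\to$ or $\leftarrow$ for each $0\le j\le2k$,
and which has the following properties, given any history.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{con:path} With probability at least $1-n^{-2}$ it finds pairwise
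  disjoint tuples $\tpl{x}_1,\dots,\tpl{x}_{2k}$ in $X$ such that
  $\tpl{x}_j\to\tpl{x}_{j+1}$ or $\tpl{x}_j\leftarrow\tpl{x}_{j+1}$, as
  prescribed, for each $0\le j\le2k$.
\item\label{con:draws} Its operations are $O(n^{s/2})$ draws, each from a set of
  size $\Omega(n/\log^4n)$.
\item\label{con:load} Let $Z$ be the number of times it probes a given
  $s$-set~$S$. If $S$ meets a root, then $Z\le4$. Otherwise
  \[\Exp\,2^Z\le\exp\big(O(n\log^2n/|X|^2)\big)\,.\]
\end{enumerate}
\end{lemma}

The second lemma provides one reservoir vertex.

\begin{lemma}[Reservoir lemma]\label{lem:reserve}
Let $\tpl{a}$ be a tuple and $X$ a set of at least $n/2$ other vertices. Using
$r$ draws and $k+1$ calls of the connection procedure we obtain, unless a call
fails, a vertex $w$ and tight paths $P^+$ and $P^-$ in $\tpl{a}\cup X$ with the
following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{res:paths} Both paths run from $\tpl{a}$ to the same tuple in~$X$ and
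  have $O(\log^2n)$ vertices. Moreover, $w\in V(P^+)$ and
  $V(P^-)=V(P^+)\setminus\{w\}$.
\item\label{res:size} The $r$ draws are from, and the calls are made with, sets
  of size at least $n/3$.
\item\label{res:roots} The sets probed by the $r$ draws, and all roots, lie in
  $V(P^+)$. No vertex lies in a root of more than two of the calls.
\end{enumerate}
\end{lemma}

We call $(P^+,P^-)$ a \emph{gadget} and $w$ its \emph{reservoir vertex}.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cG$ be the input hypergraph.

\step{Preprocessing}
Generate independent copies $\cH_1,\dots,\cH_D$ of $\Gr(n,q)$, independently
of~$\cG$, and let $\cH$ be their union. If $e(\cH)\le e(\cG)$, choose a uniformly
random injection $\varphi\colon E(\cH)\to E(\cG)$. Otherwise choose a uniformly
random injection $\varphi\colon E(\cH)\to\binom{[n]}r$. Set
$\cG_i:=\varphi(\cH_i)$ for $i\le D$.

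The distribution of $\cG$ is invariant under all permutations of
$\binom{[n]}r$. So, given $\cH_1,\dots,\cH_D$, the map $\varphi$ is distributed as
the restriction of a uniformly random permutation of $\binom{[n]}r$. Hence
$\cG_1,\dots,\cG_D$ are independent copies of $\Gr(n,q)$. Since $Dq=o(p)$, the
inequalities of Markov and Chebyshev show that a.a.s.\
$e(\cH)\le\frac p2\binom nr\le e(\cG)$, and then
\begin{equation}\label{eq:inside}
  \cG_1\cup\dots\cup\cG_D\subseteq\cG\,.
\end{equation}
Any inspection in a $\cG_i$ with $i>D$ is simulated by tossing a coin. We are now
in the setting of Section~\ref{sec:probe}.

\step{Step 1}
Choose a tuple~$\tpl{u}$ and apply Lemma~\ref{lem:reserve} $2m$ times. The first
gadget starts with~$\tpl{u}$, each later one starts with the end tuple of its
predecessor, and $X$ is always the set of vertices outside $\tpl{u}$ and the
earlier gadgets. The gadgets cover $O(m\log^2n)=o(n)$ vertices, so $|X|\ge n/2$
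throughout. We make $2m(k+1)=O(n/\log^2n)$ calls of the connection procedure, and
halt if one fails. By Lemma~\ref{lem:connect}\ref{con:path}, a.a.s.\ none does.

The paths $P^+$ glue to a tight path $P$ from $\tpl{u}$ to some tuple~$\tpl{v}$.
Let $R$ be the set of the $2m$ reservoir vertices. For any $W\subseteq R$, using
$P^-$ in the gadgets whose reservoir vertex is in $W$ gives a tight path $P(W)$
from $\tpl{u}$ to $\tpl{v}$ with vertex set $V(P)\setminus W$.

\step{Step 2}
Let $L:=[n]\setminus V(P)$. We grow a tight path $Q$, beginning with
$Q=\tpl{v}$, in rounds, until $L\subseteq V(Q)$. In each round we probe the end
tuple of~$Q$. If the answer contains a vertex of $L\setminus V(Q)$, we append one
such vertex to~$Q$. Otherwise we \emph{borrow}: we draw a vertex from
$R\setminus V(Q)$ at the end tuple and append it. We halt with failure once we
have borrowed $m$ times.

If we fail, then some $x\in L$ is still not in~$Q$. Fix $x\in L$. Call a round
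\emph{critical} if it begins with $x\notin V(Q)$ and the answer to its first
probe contains no vertex of $L\setminus V(Q)$ other than possibly~$x$. This can
be decided before revealing whether $x$ is in the answer. So in each critical
round $x$ is appended with probability~$q$, whatever happened earlier. As long as
$x\notin V(Q)$, every round in which we borrow is critical. By the union bound
over~$x$, this step therefore fails with probability at most
$n(1-q)^m\le n\exp(-\log^3n)=o(1)$.

\step{Step 3}
Apply Lemma~\ref{lem:connect} to connect the end tuple of $Q$ to~$\tpl{u}$, with
all directions $\to$ and with $X=R\setminus V(Q)$, which has at least $m$
vertices. This a.a.s.\ extends $Q$ to a tight path from $\tpl{v}$ to $\tpl{u}$
with vertex set $\tpl{v}\cup L\cup W\cup\tpl{u}$ for some $W\subseteq R$. This
path and $P(W)$ form a tight Hamilton cycle in~$\cF$, which we output.

\step{The cycle lies in $\cG$}
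It remains to prove that a.a.s.\ $\cF\subseteq\cG$. By~\eqref{eq:inside}, it
suffices to show that a.a.s.\ no draw is forged and no $r$-set is inspected more
than $D$ times.

There are polynomially many draws, each from a set of size $\Omega(n/\log^4n)$.
Each is forged with probability at most
$(1-q)^{\Omega(n/\log^4n)}=\exp(-\Omega(\log^2n))$, so a.a.s.\ none is.

Now fix an $s$-set~$S$. Every vertex lies in at most two gadgets. By
Lemma~\ref{lem:reserve}\ref{res:roots}, the set $S$ thus meets a root in only
$O(1)$ calls of the connection procedure, and each of these probes $S$ at most
four times. Outside the calls, $S$ is probed at most $2r$ times in Step~1 and at
most twice in Step~2. So $S$ is probed at most $Z_S+O(1)$ times, where $Z_S$
counts the probes of $S$ in calls whose roots avoid~$S$. There are
$O(n/\log^2n)$ calls with $|X|\ge n/3$ and at most one further call, with
$|X|\ge m$. As Lemma~\ref{lem:connect}\ref{con:load} holds given any history, we
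may multiply its bounds to get
\[
  \Exp\,2^{Z_S}\le
  \exp\bigg(O\Big(\frac{n}{\log^2n}\cdot\frac{\log^2n}{n}
  +\frac{n\log^2n}{m^2}\Big)\bigg)=O(1)\,.
\]
By Markov's inequality, $Z_S\ge r\log n$ has probability $O(n^{-r})$. There are
at most $n^{r-1}$ sets~$S$, so a.a.s.\ each is probed at most $r\log n+O(1)$
times. An $r$-set is inspected only when one of its $r$ subsets of size $s$ is
probed, and hence at most $r^2\log n+O(1)\le D$ times.
\end{proof}

\begin{remark}
The preprocessing makes $O(Dn^r)$ random choices. After that there are
$O(n^{1+s/2})=O(n^{r-1})$ probes, each inspecting fewer than $n$ sets. The whole
algorithm runs in time $n^r(\log n)^{O(1)}$. Each elementary random choice can be
approximated using $O(\log n)$ fair bits, with total error probability $o(1)$.
\end{remark}

\section{Proof of the connection lemma}\label{sec:connect}

{\bf Idea.}
With $s$ draws we can move from any tuple to a uniformly random tuple. So we can
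grow from each root a binary tree whose nodes carry independent random tuples.
Both trees have at least $n^{s/2}$ leaves, and there are far fewer than $n^s$
possible leaf labels. Hence some label occurs in both trees.

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
{\sl Setup:}
Let $t:=\lfloor|X|/(2ks)\rfloor$, so that
$t=\Theta(|X|/\log n)=\Omega(n/\log^4n)$. Choose pairwise disjoint sets
$X_{j,i}\subseteq X$ of size~$t$, for $j\in[2k]$ and $i\in[s]$. We call
$X_{j,1}\cup\dots\cup X_{j,s}$ the $j$th \emph{layer}, and put
\[
  T_j:=X_{j,1}\times\dots\times X_{j,s}\,,\qquad M:=|T_j|=t^s\,.
\]

Let $\tpl{x}=(x_1,\dots,x_s)$ be a tuple disjoint from the $j$th layer. A
\emph{move} from $\tpl{x}$ into $T_j$ produces a tuple
$\tpl{y}=(y_1,\dots,y_s)\in T_j$ in one of two ways.
\begin{itemize}
\item To get $\tpl{x}\to\tpl{y}$, for $i=1,\dots,s$ draw $y_i$ from $X_{j,i}$ at
  the set $\{x_i,\dots,x_s,y_1,\dots,y_{i-1}\}$.
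\item To get $\tpl{x}\leftarrow\tpl{y}$, for $i=s,\dots,1$ draw $y_i$ from
  $X_{j,i}$ at the set $\{y_{i+1},\dots,y_s,x_1,\dots,x_i\}$.
\end{itemize}
In both cases the $s$ probed sets are distinct, meet~$\tpl{x}$, and lie in
$\tpl{x}\cup\tpl{y}$.

\step{Algorithm}
We label the nodes of two complete binary trees, of depths $k$ and $k+1$, with
tuples. Their roots are labelled $\tpl{x}_0$ and $\tpl{x}_{2k+1}$, respectively.
A node at depth $d\ge1$ gets its label by a move from the label of its parent,
into $T_d$ in the first tree and into $T_{2k+1-d}$ in the second. Each move uses
the direction prescribed between the two layers concerned, where the roots count
as layers $0$ and $2k+1$.

The leaves of both trees have labels in~$T_k$. By sorting, we look for a leaf of
the first tree and a leaf of the second with the same label, and we fail if there
are none. Otherwise the labels on the two branches leading to these leaves are the
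required tuples $\tpl{x}_1,\dots,\tpl{x}_{2k}$. They are disjoint because they lie
in different layers.

\step{Analysis}
We make $O(2^k)=O(n^{s/2})$ draws from sets of size~$t$, which
gives~\ref{con:draws}. By~\eqref{eq:uniform}, the labels of all non-root nodes are
mutually independent, and each is uniform on its set~$T_j$.

For~\ref{con:path}, note that $s\ge2$ implies
\[2^k\ge n^{s/2}\ge(2kst)^{s/2}\ge4k\sqrt M\,.\]
By a union bound over the subsets of $T_k$ of size $\lfloor\sqrt M\rfloor$, the
probability that the leaves of the first tree carry fewer than $\sqrt M$ distinct
labels is at most
\[M^{\sqrt M}\big(1/\sqrt M\big)^{2^k}\le M^{(1-2k)\sqrt M}\le M^{-k}\,.\]
If they carry at least $\sqrt M$ labels, then the leaves of the second tree avoid
all of these with probability at most $(1-1/\sqrt M)^{2^{k+1}}\le e^{-8k}$. Since
$k\ge\log n$ and $M\ge8$, we fail with probability at most
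$M^{-k}+e^{-8k}\le n^{-2}$.

It remains to prove~\ref{con:load}. If $S$ meets $\tpl{x}_0\cup\tpl{x}_{2k+1}$,
then only the four moves from the roots can probe~$S$, so $Z\le4$. Otherwise only
moves from non-root nodes can probe~$S$. Say that a node \emph{hits} $S$ if one of
the two moves from it probes~$S$. Then $Z$ is at most twice the number of nodes
which hit~$S$.

If a node with label in $T_j$ hits~$S$, then $j$ is the smallest index of a layer
meeting $S$ if the node is in the first tree, and the largest such index if it is
in the second. So in each tree only the nodes at one depth can hit~$S$, which
leaves at most $2^{k+1}$ candidates. Whether a candidate hits $S$ is determined by
its label and those of its two children. These triples of nodes are disjoint, so
the candidates hit $S$ independently. Each of the $2s$ sets probed from a candidate
consists of $s$ independent uniform vertices from $s$ different sets $X_{j,i}$, and
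so equals $S$ with probability at most $t^{-s}$. Therefore
\[
  \Exp\,2^Z\le\big(1+3\cdot2st^{-s}\big)^{2^{k+1}}
  \le\exp\big(12s\,2^kt^{-s}\big)\,.
\]
Finally, $t\ge\sqrt n$ and $s\ge2$ give
\begin{equation}\label{eq:load}
  2^kt^{-s}\le4\big(\sqrt n/t\big)^s\le4n/t^2=O\big(n\log^2n/|X|^2\big)\,,
\end{equation}
as required.
\end{proof}

\section{Proof of the reservoir lemma}\label{sec:reserve}

The gadget consists of $k$ blocks. They can be traversed either in their natural
order, or with the even blocks first and the odd blocks afterwards.

\begin{proof}[Proof of Lemma~\ref{lem:reserve}]
Call a vertex of $X$ \emph{free} if it has not yet been returned by one of the $r$
draws or $k+1$ calls described below. Each of these draws and calls uses the set of
currently free vertices. They return $r+2ks(k+1)=O(\log^2n)$ vertices in total,
so~\ref{res:size} holds.

Put $\tpl{a}_0:=\tpl{a}$. Extend $\tpl{a}_0$ by $r$ draws, each at the current end
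tuple, to a tight path $\tpl{a}_0\,w\,\tpl{b}_1$. Call the connection procedure
with roots $\tpl{a}_0$ and $\tpl{b}_1$ and alternating directions, and name the
$2k$ resulting tuples so that
\begin{equation}\label{eq:zigzag}
  \tpl{a}_0\to\tpl{b}_2\leftarrow\tpl{a}_1\to\tpl{b}_3\leftarrow\tpl{a}_2\to
  \dots\to\tpl{b}_{k+1}\leftarrow\tpl{a}_k\to\tpl{b}_1\,.
\end{equation}
Then, for each $i\in[k]$, call it with roots $\tpl{b}_i$ and $\tpl{a}_i$ and all
directions~$\to$. This gives a tight path $B_i$ from $\tpl{b}_i$ to~$\tpl{a}_i$.
Recall that $k$ is even, and define
\begin{align*}
  P^+&:=\tpl{a}_0\;w\;B_1\,B_2\,B_3\cdots B_k\;\tpl{b}_{k+1}\,,\\
  P^-&:=\tpl{a}_0\;B_2\,B_4\cdots B_k\;B_1\,B_3\cdots B_{k-1}\;\tpl{b}_{k+1}\,.
\end{align*}
The sequence $P^+$ is a tight path because $\tpl{a}_0\,w\,\tpl{b}_1$ is one
and~\eqref{eq:zigzag} gives $\tpl{a}_i\to\tpl{b}_{i+1}$ for $1\le i\le k$. The
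sequence $P^-$ is a tight path because~\eqref{eq:zigzag} gives
$\tpl{a}_i\to\tpl{b}_{i+2}$ for $0\le i<k$, and $\tpl{a}_k\to\tpl{b}_1$. This
proves~\ref{res:paths}. The $r$ draws probe subsets of $\tpl{a}_0\,w\,\tpl{b}_1$.
Of the pairwise disjoint tuples in~\eqref{eq:zigzag}, the tuple $\tpl{b}_1$ is a
root twice and each other one at most once. This proves~\ref{res:roots}.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\paragraph{\bf Graphs.}
The essential use of $r\ge3$ is in~\eqref{eq:load}. We make $n^{1-o(1)}$
connections, each with about $n^{s/2}$ probes, and these are shared among about
$n^s$ sets. For $s=1$ an average vertex would be probed $n^{1/2-o(1)}$ times. So
our argument, like that of~\cite{ABKP}, does not cover graphs.

\smallskip

\paragraph{\bf The edge probability.}
We chose the parameters for ease of checking and did not optimise the exponent~$8$.
We do not know whether a polynomial time algorithm can succeed whenever
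$pn\to\infty$, which is the range in which Dudek and Frieze~\cite{DF} proved
existence for all $r\ge3$.

\end{document}
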